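# Residues, Resultants and Square Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Cattani, Dickenstein and Sturmfels proved that sparse resultants are denominators for the global residue in the torus and for the toric residue. We give a short proof of both theorems. A change of variables shows that the global residue, multiplied by the proposed denominator, is a locally square integrable function of the coefficients. A rational function with this property is a polynomial. The argument applies to arbitrary supports and gives a smaller denominator in some cases. The theorem on toric residues follows by adding one variable.*

## §0. Introduction

The global residue of a Laurent monomial $t^m$, relative to $n$ generic Laurent polynomials in $n$ variables, is the sum of $t^m/J$ over their common zeros in the torus, where $J$ is the Jacobian in logarithmic coordinates. It is a rational function of the coefficients. Khovanskii [K1] showed that it vanishes when $m$ is interior to the Minkowski sum of the Newton polytopes. For arbitrary $m$, Cattani, Dickenstein and Sturmfels showed that an explicit product of facet resultants is a denominator [CDS, Theorem 3.2]. They also showed that the sparse resultant is a denominator for the toric residue of Cox [C]; see [CDS, Theorem 1.4]. We prove these two results here as Theorem 1.1 and Theorem 3.1.

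The proof in [CDS] starts from the toric residue, using the residue theorem of [CCD] and the Poisson formula of [PSt]. It reaches the torus through the comparison theorem of [CD] and a specialization of the resultant. Mixed systems require, in addition, the global transformation law, the product formula for resultants, and an analysis of essential subfamilies. Later, D'Andrea and Khetan [DK] gave determinantal formulas for the toric residue of ample divisors, with a power of the resultant as denominator. D'Andrea and Jeronimo [DJ] found another proof of the denominator formula for global residues of dense systems, and noted that their method is limited to that case.

Our proof needs only the definition of the resultant and the expression of the residue as a sum over simple zeros. It uses no toric compactification, residue theorem or product formula, and it treats mixed and unmixed systems alike.

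The idea can be seen in the example that opens [CDS], a pair of conics
$$
\begin{aligned}
f_1&=a_0x^2+a_1xy+a_2y^2+a_3x+a_4y+a_5,\\
f_2&=b_0x^2+b_1xy+b_2y^2+b_3x+b_4y+b_5.
\end{aligned}\tag{0.1}
$$
Let $R$ be the resultant of their quadratic parts. To see that $R^2$ is a denominator for the residue of $x^3y^2$, we sum $|R^2x^3y^2/J|^2$ over the four zeros and integrate over a ball in the space of coefficients.

Consider the zeros with $|x|\ge\max\{1,|y|\}$. For these, the point $(X,Y)=(1/x,\,y/x)$ lies in the unit bidisc, and the equations read
$$
\begin{aligned}
a_0&=-(a_1Y+a_2Y^2)-X(a_3+a_4Y+a_5X),\\
b_0&=-(b_1Y+b_2Y^2)-X(b_3+b_4Y+b_5X).
\end{aligned}\tag{0.2}
$$
Use (0.2) to replace the variables of integration $a_0,b_0$ by $\log X,\log Y$. The Jacobian of this substitution is $\pm J/x^4$. Thus $J$ cancels, and the integrand becomes $|R^2Y^2/X|^2$. If we put $X=0$ in (0.2), the quadratic parts acquire the common zero $(1:Y)$. Hence the substitution makes $R$ divisible by $X$, and $R^2Y^2/X$ becomes a polynomial divisible by $XY$. The integral therefore converges. The regions $|y|\ge\max\{1,|x|\}$ and $1\ge\max\{|x|,|y|\}$ are handled by solving for $a_2,b_2$ and for $a_5,b_5$. It follows that $R^2$ times the residue is locally square integrable, so it has no poles.

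The ingredients of this method are classical. Proving that a trace is holomorphic by showing that it is square integrable is an idea from Griffiths' treatment of Abel's theorem [G]. See [HP] for further developments and [W] for traces on toric varieties. Rewriting an integral over coefficients as an integral over zeros is standard in the study of random polynomial systems [ShS], [MR]. The link between interior lattice points and holomorphic forms appears in [K2]. What we add is the observation that these ideas, combined with the order estimate in Lemma 2.2, give the denominator formulas directly.

In §1 we state the theorem on global residues, and in §2 we prove it. The toric residue is treated in §3.

## §1. Global residues and facet resultants

Fix non-empty finite sets $\mathcal A_1,\dots,\mathcal A_n\subset\mathbf Z^n$ with convex hulls $\Delta_1,\dots,\Delta_n$. Consider the Laurent polynomials
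$$
f_j=\sum_{\alpha\in\mathcal A_j}u_{j\alpha}\,t^\alpha\qquad(j=1,\dots,n)\tag{1.1}
$$
on the torus $T=(\mathbf C^*)^n$. We write $u\in\mathbf C^N$ for the vector of all coefficients and $V(u)\subset T$ for the set of common zeros, and we put
$$
J:=\det\Bigl(t_k\frac{\partial f_j}{\partial t_k}\Bigr)_{1\le j,k\le n}.
$$

Each equation $f_j=0$ can be solved for one of its coefficients. Hence the incidence variety $\{(u,t):t\in V(u)\}$ is isomorphic to $\mathbf C^{N-n}\times T$, which is smooth and irreducible of dimension $N$. By generic smoothness, its projection to $\mathbf C^N$ is a finite unramified covering over some dense Zariski open set $U$. Let $\delta\ge0$ be the number of sheets. For $u\in U$, the set $V(u)$ consists of $\delta$ points, and $J$ vanishes at none of them. The *global residue* of $t^m$, for $m\in\mathbf Z^n$, is
$$
\operatorname{Res}^T_f(t^m):=\sum_{\xi\in V(u)}\frac{\xi^m}{J(u,\xi)}.\tag{1.2}
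$$
It lies in $\mathbf Q(u)$. Indeed, it is zero if $\delta=0$, and otherwise it is the trace of $t^m/J$ in a finite extension of $\mathbf Q(u)$.

We assume that $\Delta:=\Delta_1+\dots+\Delta_n$ has dimension $n$. (If it does not, then $V(u)$ is stable under a one-parameter subgroup of $T$, so $\delta=0$.) Let $\eta_1,\dots,\eta_s\in\mathbf Z^n$ be the primitive inner normals of the facets, so that
$$
\Delta=\{\,x\in\mathbf R^n:\langle x,\eta_i\rangle+a_i\ge0\ \text{ for } i=1,\dots,s\,\}
$$
with $a_i\in\mathbf Z$. For $m\in\mathbf Z^n$ we set
$$
\mu_i(m):=\max\{\,0,\ 1-\langle m,\eta_i\rangle-a_i\,\}.\tag{1.3}
$$

The *leading form* $f_j^{\eta_i}$ is the sum of those terms of (1.1) whose exponents minimize $\langle\,\cdot\,,\eta_i\rangle$ on $\mathcal A_j$. Let $Z_i\subset\mathbf C^N$ be the Zariski closure of the set of $u$ for which $f_1^{\eta_i},\dots,f_n^{\eta_i}$ have a common zero in $T$. Up to monomial factors these are $n$ Laurent polynomials in $n-1$ variables, so $Z_i$ is a proper irreducible subvariety, defined over $\mathbf Q$. Their *sparse resultant* $R_i\in\mathbf Q[u]$ is by definition the irreducible equation of $Z_i$ if $Z_i$ is a hypersurface, and it is $1$ if $Z_i$ has codimension at least two; see [GKZ, Chapter 8] and [S, §1].

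**Theorem 1.1.** *For $m\in\mathbf Z^n$, let $D_m$ be the least common multiple of $R_1^{\mu_1(m)},\dots,R_s^{\mu_s(m)}$. Then*
$$
D_m\cdot\operatorname{Res}^T_f(t^m)\ \in\ \mathbf Q[u].
$$

Theorem 3.2 of [CDS] concerns the supports $\mathcal A_j=\Delta_j\cap\mathbf Z^n$. Its denominator is $\prod_i R_i^{\ell_i\mu_i(m)}$, where the $\ell_i\ge1$ are certain lattice indices. This product is a multiple of $D_m$, so Theorem 1.1 contains that result. The two denominators can differ even when every $\ell_i$ equals $1$.

**Example 1.2.** Let $f_1=c_0+c_1t_1$ and $f_2=b_0t_2+b_1t_1+b_2t_1t_2^2$, and take $m=(-k,0)$ with $k\ge1$. The polygon $\Delta$ has five edges, with the following data:
$$
\begin{array}{c|ccccc}
\eta_i&(1,1)&(1,-1)&(0,1)&(-1,0)&(0,-1)\\ \hline
a_i&-1&1&0&2&2\\
R_i&c_0&c_0&b_1&c_1&b_2\\
\mu_i(m)&k+2&k&1&0&0
\end{array}
$$
The product in [CDS] is $c_0^{2k+2}b_1$, while $D_m=c_0^{k+2}b_1$. Substituting $t_1=-c_0/c_1$ and summing over the two roots in $t_2$, we find
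$$
\operatorname{Res}^T_f(t_1^{-k})=\frac{(-c_1)^{k+1}}{c_0^{k+2}\,b_1}.
$$
So in this example $D_m$ is the exact denominator. $\diamond$

## §2. Square integrability of the global residue

We prove Theorem 1.1 with the help of two lemmas. The first is a standard criterion.

**Lemma 2.1.** *A rational function on $\mathbf C^N$ which is square integrable on every ball is a polynomial.*

**Proof:** Write the function as $g/q$ in lowest terms, and suppose that $q$ has an irreducible factor $p$. Number the coordinates so that $\partial p/\partial u_1\ne0$. Since $p$ does not divide $g\cdot\partial p/\partial u_1$, the Nullstellensatz gives a zero of $p$ at which this product is non-zero. Near that point, $(p,u_2,\dots,u_N)$ are holomorphic coordinates and $|g/q|\ge c/|p|$ for some $c>0$. But $|p|^{-2}$ is not integrable on any disc about $p=0$. $\diamond$

Let $v$ be a vertex of $\Delta$. We write $I(v)$ for the set of indices of the facets containing $v$, and $\sigma_v$ for the cone spanned by the $\eta_i$ with $i\in I(v)$. These are the maximal cones of the normal fan of $\Delta$, so they cover $\mathbf R^n$. Writing $t_k=\exp(-w_k+\sqrt{-1}\,\theta_k)$, we obtain a covering of $T$ by the sets
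$$
T_v:=\{\,t\in T: w\in\sigma_v\,\}.
$$
We give $T$ the measure $dw\,d\theta$, which is Lebesgue measure in the local holomorphic coordinates $\log t_1,\dots,\log t_n$. Note that $|t^b|=e^{-\langle b,w\rangle}$ for $b\in\mathbf Z^n$.

Write $v=v_1+\dots+v_n$ with $v_j\in\mathcal A_j$. Split the coefficients as $u=(z,y)$, where $y_j:=u_{jv_j}$ and $z\in\mathbf C^{N-n}$ lists all the others. The equation $f_j(t)=0$ is equivalent to $y_j=\phi_j(z,t)$, where
$$
\phi_j(z,t):=y_j-t^{-v_j}f_j=-\sum_{\alpha\in\mathcal A_j\setminus\{v_j\}}u_{j\alpha}\,t^{\alpha-v_j}.\tag{2.1}
$$
Thus $(z,t)$ are global coordinates on the incidence variety, and its projection to $\mathbf C^N$ is the map
$$
\Phi_v:\mathbf C^{N-n}\times T\to\mathbf C^N,\qquad(z,t)\mapsto(z,\phi(z,t)).
$$
At points where $f_j=0$, formula (2.1) gives $t_k\,\partial\phi_j/\partial t_k=-t^{-v_j}\,t_k\,\partial f_j/\partial t_k$. Hence the Jacobian determinant of $\Phi_v$ with respect to $(z,\log t)$ is
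$$
(-1)^n\,t^{-v}\,J(\Phi_v(z,t),t).\tag{2.2}
$$

Fix $m\in\mathbf Z^n$ and abbreviate $\mu_i=\mu_i(m)$. We call $D\in\mathbf C[u]$ *admissible* if, for each $i$, it is divisible by the $\mu_i$-th power of some polynomial vanishing on $Z_i$.

**Lemma 2.2.** *Let $D$ be admissible and let $v$ be a vertex of $\Delta$. Then every monomial $t^b$ occurring in*
$$
h_v:=t^{m-v}\,D(z,\phi(z,t))\ \in\ \mathbf C[z][t_1^{\pm1},\dots,t_n^{\pm1}]
$$
*satisfies $\langle b,\eta_i\rangle\ge1$ for all $i\in I(v)$. Consequently, $h_v$ is square integrable on $\{|z|<r\}\times T_v$ for every $r>0$.*

**Proof:** Fix $i\in I(v)$, and call the integer $\langle b,\eta_i\rangle$ the *weight* of a term $c(z)\,t^b$. Since $v$ minimizes $\langle\,\cdot\,,\eta_i\rangle$ on $\Delta$, each $v_j$ minimizes it on $\mathcal A_j$. So all terms of $\phi_j$ have non-negative weight, and those of weight zero add up to
$$
\psi_j(z,t):=y_j-t^{-v_j}f_j^{\eta_i}.
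$$
For any $G\in\mathbf C[u]$, it follows that all terms of $G(z,\phi)$ have non-negative weight, and that those of weight zero add up to $G(z,\psi)$.

The equations $y_j=\psi_j(z,t)$ say that $t$ is a common zero of the leading forms. Hence $(z,\psi(z,t))\in Z_i$ for all $(z,t)$. If $G$ vanishes on $Z_i$, then $G(z,\psi)=0$, and so every term of $G(z,\phi)$ has weight at least $1$. By admissibility, every term of $D(z,\phi)$ has weight at least $\mu_i$. Since $\langle v,\eta_i\rangle=-a_i$, every term of $h_v$ has weight at least
$$
\langle m,\eta_i\rangle+a_i+\mu_i\ \ge\ 1 .
$$
This proves the first assertion.

Now let $c(z)\,t^b$ be one of the finitely many terms of $h_v$. The linear form $\langle b,\,\cdot\,\rangle$ is positive on the generators of $\sigma_v$, so $\langle b,w\rangle\ge\varepsilon|w|$ on $\sigma_v$ for some $\varepsilon>0$. Thus $|t^b|\le e^{-\varepsilon|w|}$ on $T_v$, while $c(z)$ is bounded for $|z|<r$. Each term is therefore square integrable. $\diamond$

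**Proof of Theorem 1.1:** Let $D$ be admissible and let $B=\{u\in U:|u|<r\}$. This set differs from a ball by a set of measure zero. Since the $T_v$ cover $T$, the Cauchy–Schwarz inequality applied to (1.2) gives
$$
\int_B\bigl|D\cdot\operatorname{Res}^T_f(t^m)\bigr|^2\,du\ \le\ \delta\,\sum_v\int_B\ \sum_{\xi\in V(u)\cap T_v}\Bigl|\frac{D(u)\,\xi^m}{J(u,\xi)}\Bigr|^2du.
$$
In the integral indexed by $v$ we substitute $u=\Phi_v(z,t)$. Over $B$, the map $\Phi_v$ is an unramified covering whose fiber over $u=(z,y)$ is $\{z\}\times V(u)$. By (2.2), its real Jacobian is $|t^{-v}J|^2$. The factor $J$ cancels, and that integral equals
$$
\int_{\Phi_v^{-1}(B)\,\cap\,\{t\in T_v\}}|h_v|^2\,dz\,dw\,d\theta\ \le\ \int_{\{|z|<r\}\times T_v}|h_v|^2\,dz\,dw\,d\theta .
$$
This is finite by Lemma 2.2. Lemma 2.1 now shows that
$$
D\cdot\operatorname{Res}^T_f(t^m)\in\mathbf C[u]\quad\text{for every admissible }D.\tag{2.3}
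$$

If every $Z_i$ is a hypersurface, then $D_m$ itself is admissible. In general, let $Z'$ be the union of those $Z_i$ which have codimension at least two, and let $k=\max_i\mu_i$. Suppose that the reduced denominator of $D_m\cdot\operatorname{Res}^T_f(t^m)$ has an irreducible factor $p$. The hypersurface $\{p=0\}$ is not contained in $Z'$, so some polynomial $E$ vanishes on $Z'$ and is not divisible by $p$. Then $E^kD_m$ is admissible, and (2.3) forces $p$ to divide $E^k$, a contradiction. Therefore $D_m\cdot\operatorname{Res}^T_f(t^m)$ lies in $\mathbf C[u]\cap\mathbf Q(u)=\mathbf Q[u]$. $\diamond$

**Remark 2.3.** We have not used Khovanskii's Euler–Jacobi theorem [K1], and for generic coefficients it follows from Theorem 1.1. If $m$ is interior to $\Delta$, then $D_m=1$. The residue is then a polynomial which is homogeneous of degree $-n$ in $u$, so it is zero. A similar homogeneity argument for dense systems appears in [DJ]. For systems with zeros at infinity, see [DD].

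## §3. Toric residues and the sparse resultant

We keep the notation of §1 and add one more generic Laurent polynomial $f_0$, with non-empty finite support $\mathcal A_0$ and Newton polytope $\Delta_0$. From now on $u$ includes the coefficients of $f_0$. Let $R$ be the sparse resultant of $f_0,\dots,f_n$. It is defined as in §1, from the closure $Z$ of the set of $u$ for which these $n+1$ polynomials have a common zero in $T$. For a Laurent polynomial $h$ with coefficients in $\mathbf Q[u]$, supported in the interior of $\Delta_0+\Delta$, we put
$$
\operatorname{Res}_{f_0,\dots,f_n}(h):=\sum_{\xi\in T\,:\ f_1(\xi)=\dots=f_n(\xi)=0}\frac{h(\xi)}{f_0(\xi)\,J(u,\xi)}\ \in\ \mathbf Q(u).\tag{3.1}
$$

The setting of [CDS, Theorem 1.4] is the case $\mathcal A_j=k_jP\cap\mathbf Z^n$, where $P$ is an $n$-dimensional lattice polytope and $k_0,\dots,k_n$ are positive integers. There the $f_j$ represent generic sections of powers of an ample line bundle on the toric variety of $P$. The forms of critical degree correspond to the Laurent polynomials $h$ above, and $R$ is the resultant of those line bundles. The *toric residue*, as an element of $\mathbf Q(u)$, is defined in [CDS, §1] by the sum of local residues (3.1). This agrees with Cox's cohomological definition by [CCD, Theorem 0.4], a fact which plays no part in our proof. Thus the following statement contains [CDS, Theorem 1.4].

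**Theorem 3.1.** *If $h$ has coefficients in $\mathbf Q[u]$ and is supported in the interior of $\Delta_0+\Delta$, then $R\cdot\operatorname{Res}_{f_0,\dots,f_n}(h)\in\mathbf Q[u]$.*

**Proof:** By linearity we may take $h=t^m$. Introduce a new variable $t_0$ and a new coefficient $c$, and consider the generic system
$$
g=(f_0+c\,t_0,\ f_1,\ \dots,\ f_n)
$$
on the torus $T'=\mathbf C^*\times T$. Its zeros are the points $(-f_0(\xi)/c,\ \xi)$, where $\xi$ runs over the common zeros of $f_1,\dots,f_n$. Its logarithmic Jacobian is $c\,t_0J$, which equals $-f_0J$ at each of these points. Hence
$$
\operatorname{Res}^{T'}_g(t^m)=-\operatorname{Res}_{f_0,\dots,f_n}(t^m).\tag{3.2}
$$

The Minkowski sum of the Newton polytopes of $g$ is the convex hull of $\{0\}\times(\Delta_0+\Delta)$ and $\{1\}\times\Delta$. It has dimension $n+1$, and $\{0\}\times(\Delta_0+\Delta)$ is one of its facets. The leading forms for that facet are $f_0,\dots,f_n$, so its resultant is $R$. The lattice point $(0,m)$ lies in the relative interior of that facet, and so it satisfies all other facet inequalities strictly. The exponent (1.3) is therefore $1$ for that facet and $0$ for the others. Thus $D_{(0,m)}=R$.

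By Theorem 1.1, the product of $R$ with (3.2) lies in $\mathbf Q[u,c]$. It does not involve $c$, so it lies in $\mathbf Q[u]$. $\diamond$
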